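\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs,natbib,dsfont,geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\id{\mathds{1}}
\def\d{\,\mathrm{d}}
\newcommand{\hP}{\hat{\mathbb P}}
\newcommand{\hI}{\hat I}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\ve}{\varepsilon}
\newcommand{\uo}{\underline\omega}
\newcommand{\oo}{\overline\omega}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Preferences characterized by the mutuality principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
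\maketitle

\begin{abstract}
The mutuality principle of risk sharing states that efficient allocations depend on the state of the world only through the aggregate endowment. Beyond expected utility, it is known to hold for agents who are risk averse under a common probability, and for Choquet expected utility maximizers with a common convex capacity. A description of all preferences that obey it has been missing. We give one for regular concave preferences on an atomless state space. The principle holds for all utility functions if and only if efficient allocations are always comonotonic, and this happens if and only if all agents respect second-order stochastic dominance with respect to one convex capacity. The capacity is derived rather than assumed. We also obtain a Kusuoka-type representation of these preferences, and exact criteria for Choquet, smooth and finite-prior models of ambiguity.
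\end{abstract}

\section{Introduction}

The shape of efficient risk sharing has been a central subject in insurance and economics since \cite{B62} and \cite{W68}. They showed that risk-averse expected utility maximizers with a common prior pool their risks and then divide the total. Each share is a function of the aggregate endowment, a fact known as the mutuality principle. The functions are increasing, so that the allocation is comonotonic.

Later studies have extended these conclusions along two lines. The first keeps the common prior and drops expected utility. It rests on the comonotonic improvement theorem of \cite{LM94}; see \cite{LR08} and \cite{CDG12} for general versions, \cite{JST08} and \cite{GZ24} for law-invariant monetary utilities, and \cite{BL26} for constrained allocations. The second line drops the prior. \cite{CDT00} proved comonotonicity for Choquet expected utility with a common convex capacity. When there is no aggregate risk, \cite{BCGT00} and \cite{RSS08} characterized the efficiency of full insurance through shared beliefs. More recently, \cite{L24} studied heterogeneous reference probabilities, \cite{HMRT26} smooth ambiguity preferences, and \cite{LMW26} quantiles under ambiguity. The work closest to ours is \cite{SW11}. On a finite state space, they relate the measurability and the comonotonicity of efficient allocations of a given endowment to agreement among the agents' conditional beliefs, and they compute these beliefs for the standard models.

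These results treat particular models, or give conditions on the beliefs that support particular consumption plans. As far as we know, they leave the following question open: which preferences obey the mutuality principle, whatever the endowment and the utility functions? In particular, are a common prior and a common convex capacity two instances of one condition, and is that condition necessary?

We answer this question on an atomless state space, for preferences that are concave and satisfy a regularity condition. Our main result is that the mutuality principle holds if and only if all agents are strongly risk averse with respect to a common convex capacity (Theorem \ref{th:main}). Thus the principle, which says nothing about monotonicity, already forces comonotonicity. We also represent the preferences in question as infima of Choquet integrals with respect to convex distortions of that capacity (Theorem \ref{th:rep}). This extends the representations of \cite{K01} and \cite{D05} from probabilities to capacities. \cite{G14b} obtained Kusuoka-type results under a given capacity, assuming comonotonic additivity and second-order consistency. We do not need the former, and we derive the latter together with the convexity of the capacity.

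The sufficiency part of Theorem \ref{th:main} is a short combination of the arguments of \cite{CDT00} and \cite{LM94}. The difficulty lies in necessity, where no probability is available to compare events. We create exchangeable pieces of events by randomization, in the spirit of the ideal sets of \cite{AS74}. We then turn one event into another by many small averagings, a device used under a fixed probability by \cite{CG07}. Here the averaging weights are unknown and no expectation is preserved, and we control the outcome through two random walks that are dual in the sense of \cite{S76}. The common capacity is selected by adapting the construction of least concave utility functions in \cite{D76}.

Section \ref{sec:pre} recalls functionals and capacities, and Section \ref{sec:model} formulates the risk sharing problem. Section \ref{sec:main} presents the characterization results and applies them to models of ambiguity. Section \ref{sec:proofs} contains all proofs, and Section \ref{sec:end} concludes.

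\section{Preliminaries on belief functionals and capacities}\label{sec:pre}

Let $(\Omega,\mathcal F,\P)$ be an atomless probability space, let $\X=L^\infty$ with norm $\|\cdot\|$, and let $\X_+$ be its positive cone. Random variables and events that agree almost surely are identified. The probability $\P$ only specifies the null events and need not be anyone's belief. The words ``increasing'' and ``decreasing'' are used in the weak sense, and $x_\pm=\max\{\pm x,0\}$.

We call $I:\X\to\R$ a \emph{belief functional} if it has the following properties.
\begin{itemize}
\item[] \emph{Monotonicity}: $I(X)\le I(Y)$ whenever $X\le Y$.
\item[] \emph{Concavity}: $I(\lambda X+(1-\lambda)Y)\ge\lambda I(X)+(1-\lambda)I(Y)$ for $\lambda\in[0,1]$.
\item[] \emph{Regularity}: for every norm-bounded sequence $(X_k)$ and all events $E_k$, we have $I(X_k+\id_{E_k})-I(X_k)\to0$ if and only if $\P(E_k)\to0$.
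\end{itemize}
Regularity is a uniform form of continuity and strict monotonicity. We assume no differentiability, translation invariance, homogeneity or law invariance.

A \emph{capacity} is an increasing function $v:\mathcal F\to[0,1]$ with $v(\emptyset)=0$ and $v(\Omega)=1$. It is \emph{convex}, or supermodular, if $v(E)+v(F)\le v(E\cup F)+v(E\cap F)$ for all events $E,F$. It is \emph{regular} if, for all events $E_k\subset F_k$, we have $v(F_k)-v(E_k)\to0$ if and only if $\P(F_k\setminus E_k)\to0$. Since $\P$ is atomless, a regular capacity takes every value between $v(E)$ and $v(F)$ on the events between $E$ and $F\supset E$.

For an increasing set function $w$ with $w(\emptyset)=0$, the \emph{Choquet integral} is
\[
\int X\d w=\int_0^\infty w(X>x)\d x+\int_{-\infty}^0\bigl(w(X>x)-w(\Omega)\bigr)\d x .
\]
For a convex capacity $\nu$ it is superadditive and positively homogeneous \citep{S86}. Hence $\nu(E)\le\int(X+\id_E)\d\nu-\int X\d\nu\le1-\nu(E^c)$, and the Choquet integral is a belief functional if $\nu$ is also regular.

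The first notion below goes back to \cite{SW92}, and the order in the second was studied by \cite{G14a}.

\begin{definition}
Let $I$ be a belief functional and $v$ a regular capacity.
\begin{enumerate}[(i)]
\item $I$ satisfies \emph{cumulative dominance} with respect to $v$ if $I(X)\le I(Y)$ whenever $v(X>x)\le v(Y>x)$ for all $x\in\R$.
\item $I$ is \emph{strongly risk averse} with respect to $v$ if $I(X)\le I(Y)$ whenever $\int\varphi(X)\d v\le\int\varphi(Y)\d v$ for all increasing concave $\varphi:\R\to\R$.
\end{enumerate}
\end{definition}

When $v$ is a probability, (i) is equivalent to law invariance, and (ii) is consistency with second-order stochastic dominance.

\section{Efficient risk sharing}\label{sec:model}

We consider an economy with $n\ge2$ agents under the following assumptions.
\begin{enumerate}[(A)]
\item Agent $i$ evaluates $X\in\X_+$ by $U_i(X)=I_i(u_i(X))$. Here $I_i$ is a belief functional, and $u_i$ belongs to the set $\mathcal U$ of continuous, strictly increasing and strictly concave functions from $[0,\infty)$ to $\R$.
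\item The agents divide an aggregate endowment $W\in\X_+$. An \emph{allocation} of $W$ is a vector $(X_1,\dots,X_n)\in\X_+^n$ with sum $W$.
\end{enumerate}
An allocation $(Y_i)$ \emph{dominates} an allocation $(X_i)$ of the same endowment if $U_i(Y_i)\ge U_i(X_i)$ for all $i$. An allocation is \emph{efficient} if every allocation that dominates it gives equality for all $i$. It is \emph{comonotonic} if each $X_i$ is an increasing function of $W$.

\begin{definition}
The functionals $I_1,\dots,I_n$ satisfy the \emph{mutuality principle} if, for all $u_1,\dots,u_n\in\mathcal U$ and all $W\in\X_+$, every efficient allocation of $W$ is $\sigma(W)$-measurable.
\end{definition}

As in the classical results, the principle is required for all utility functions, which makes it a property of beliefs alone. It is never vacuous.

\begin{proposition}\label{prop:exist}
Every allocation is dominated by an efficient allocation.
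\end{proposition}

We next give some examples of belief functionals.

\begin{example}[Multiple priors and variational preferences]
The models of \cite{GS89} and \cite{MMR06} use $I(X)=\inf_{P\in\mathcal P}\{\E_P[X]+c(P)\}$ with $\inf c=0$. This is a belief functional if $\mathcal P$ is a finite set of priors equivalent to $\P$, or if the densities of its members are uniformly bounded away from $0$ and $\infty$. The multiplier functional $-\log\E[e^{-X}]$ is also a belief functional.
\end{example}

\begin{example}[Smooth ambiguity]
The model of \cite{KMM05} uses $I(X)=\int\varphi(\E_P[X])\,\pi(\mathrm dP)$. If $\varphi:\R\to\R$ is concave and strictly increasing and the mean prior $\int P\,\pi(\mathrm dP)$ is equivalent to $\P$, then $I$ is a belief functional.
\end{example}

\begin{example}[Functionals built on a capacity]\label{ex:cap}
For probabilities $P_1,P_2$ equivalent to $\P$, the product $\nu(E)=P_1(E)P_2(E)$ is a regular convex capacity. With $\varphi$ as above, $I(X)=\int X\d\nu+\int\varphi(X)\d(\nu^2)$ is a belief functional that satisfies cumulative dominance with respect to $\nu$. In general it is neither law invariant nor of the Choquet expected utility form.
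\end{example}

\section{Preferences implied by the mutuality principle}\label{sec:main}

\subsection{Main characterization results}

Our first theorem answers the question raised in the introduction.

\begin{theorem}\label{th:main}
For belief functionals $I_1,\dots,I_n$ with $n\ge2$, the following are equivalent:
\begin{enumerate}[(i)]
\item the mutuality principle holds;
\item for all $u_1,\dots,u_n\in\mathcal U$ and $W\in\X_+$, every efficient allocation is comonotonic;
\item there is a regular capacity with respect to which every $I_i$ satisfies cumulative dominance;
\item there is a regular convex capacity with respect to which every $I_i$ is strongly risk averse.
\end{enumerate}
\end{theorem}

Statement (iii) has a behavioral reading. All agents must rank bets on events in the same way, and each must evaluate a position only through the ranks of the events on which it exceeds given amounts. The common ranking need not be additive, as Example \ref{ex:cap} shows.

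The next theorem supplies the step from (iii) to (iv) and describes the functionals explicitly. Let $\mathcal G$ be the set of continuous increasing convex functions $g:[0,1]\to[0,\infty)$ with $g(0)=0$.

\begin{theorem}\label{th:rep}
Let $v$ be a regular capacity with respect to which some belief functional satisfies cumulative dominance. There is an increasing homeomorphism $\phi$ of $[0,1]$ such that $\nu=\phi\circ v$ is a regular convex capacity and, for every belief functional $I$, the following are equivalent:
\begin{enumerate}[(a)]
\item $I$ satisfies cumulative dominance with respect to $v$;
\item $I$ is strongly risk averse with respect to $\nu$;
\item for some $c:\mathcal G\to(-\infty,\infty]$,
\[
I(X)=\inf_{g\in\mathcal G}\left\{\int X\d(g\circ\nu)+c(g)\right\},\qquad X\in\X .
\]
\end{enumerate}
\end{theorem}

The capacity $\nu$ constructed in the proof is the least convex among the convex capacities that rank events as $v$ does. If $v$ is a probability, then $\nu=v$ and (c) is the usual Kusuoka-type representation.

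\subsection{Implications for models of ambiguity}

Theorem \ref{th:main} gives simple tests for specific models. In statements (ii) and (iii) below, an assumption on one agent restricts all the others.

\begin{proposition}\label{prop:models}
Let $I_1,\dots,I_n$ be belief functionals.
\begin{enumerate}[(i)]
\item Suppose that each $I_i$ is the Choquet integral with respect to a regular convex capacity $\nu_i$. The mutuality principle holds if and only if $\nu_1,\dots,\nu_n$ rank events in the same way.
\item Suppose that $I_1$ is G\^ateaux differentiable at some constant, with derivative proportional to $\E_P$ for a probability $P$. The mutuality principle holds if and only if all $I_i$ are law invariant under $P$.
\item Suppose that $I_1(X)$ depends only on $\E_{P_1}[X],\dots,\E_{P_k}[X]$, where $P_1,\dots,P_k\ll\P$ are probabilities. The mutuality principle holds if and only if, for some probability $P\sim\P$, $I_1$ is a function of $\E_P$ and all $I_i$ are law invariant under $P$.
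\end{enumerate}
\end{proposition}

Statement (i) turns the result of \cite{CDT00} into an exact criterion. Statement (ii) is a converse to that of \cite{LM94}: in the presence of one expected utility, multiplier or differentiable smooth ambiguity agent, a common probability is necessary. By (iii), a maxmin agent with finitely many priors, at least two of them distinct, always violates the principle, even if all other agents have the same priors. Table \ref{tab} summarizes these connections.

\begin{table}[htbp]
\centering
\begin{tabular}{ll}
Agents & The mutuality principle is equivalent to\\\midrule
all are Choquet & a common ranking of events\\
one is smooth at a constant & law invariance under a common prior\\
one is maxmin with finitely many priors & a single prior, and law invariance under it\\
general & strong risk aversion under a common convex capacity
\end{tabular}
\caption{Conditions for the mutuality principle}\label{tab}
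\end{table}

The assumption that the state space is atomless cannot be removed.

\begin{example}
Take two states and two maxmin agents whose probabilities of the first state range over $[0.3,0.6]$ and $[0.4,0.7]$. If the agents consume more in opposite states, then both gain from a small smoothing trade at even odds. Hence efficient allocations are comonotonic. Yet agent 1 strictly prefers to bet on the second state and agent 2 on the first, so no capacity satisfies the dominance condition in Theorem \ref{th:main} (iii).
\end{example}

\section{Proofs of main results and technical lemmas}\label{sec:proofs}

A \emph{supergradient} of $I$ at $X$ is a finite measure $P\ll\P$ such that $I(Y)\le I(X)+\int(Y-X)\d P$ for all $Y\in\X$. By Lemma \ref{lem:basic}, a belief functional has supergradients everywhere, is strictly monotone, and is continuous under bounded convergence in probability.

We also need to speak of a fraction of an event. The \emph{split space} of a partition of $\Omega$ into non-null events $S_1,\dots,S_m$ is $\hat\Omega=\{1,\dots,m\}\times[0,1)$. Its \emph{segments} are the sets $S_l[a,b)=\{l\}\times[a,b)$, with measure $\hP(S_l[a,b))=(b-a)\P(S_l)$, and we identify $S_l$ with $S_l[0,1)$. A \emph{step function} is a linear combination of indicators of segments. Lemma \ref{lem:split} extends each $I_i$ from functions constant on every $S_l$ to a functional $\hI_i$ on all step functions.

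A \emph{chain} is an ordered list of segments that partitions $\hat\Omega$. It orders $\hat\Omega$ linearly, each segment being run from left to right. Its \emph{initial parts} are $\hat\Omega$ and the sets of all points that precede a given point. On the initial parts of a chain, $\hI_i(\id_E)$ is a continuous and strictly increasing function of $\hP(E)$, by Lemma \ref{lem:split}. A chain is \emph{plain} if it is an ordering of $S_1,\dots,S_m$.

\subsection{Proofs of main results}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
The allocations that dominate a given one form a convex set, whose components lie between $0$ and $W$. The functionals $U_i$ are concave and $L^1$-continuous on this order interval. The set is therefore weakly compact in $(L^1)^n$, and $\sum_iU_i$ is weakly upper semicontinuous on it. Any maximizer is efficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
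The implication (ii)$\Rightarrow$(i) is trivial, and (iii)$\Rightarrow$(iv) follows from Theorem \ref{th:rep}.

``(i)$\Rightarrow$(iii)'': The formula $v(E)=(I_1(\id_E)-I_1(0))/(I_1(1)-I_1(0))$ defines a regular capacity. Let $v(X>x)\le v(Y>x)$ for all $x$. Suppose first that $X$ and $Y$ take values in a finite set $\{x_0<\dots<x_p\}$, and put $c_s=x_s-x_{s-1}$, so that $X=x_0+\sum_{s=1}^pc_s\id_{\{X>x_{s-1}\}}$.

Consider the split space of the partition generated by $X$ and $Y$. There are plain chains $\Gamma_X$ and $\Gamma_Y$ whose initial parts include the sets $\{X>x\}$ and $\{Y>x\}$, respectively. We can pass from $\Gamma_X$ to $\Gamma_Y$ by interchanging neighbors. Applying Lemma \ref{lem:transport} at each interchange, we obtain initial parts $E_s$ of $\Gamma_Y$ such that
\[
\hI_1(\id_{E_s})=I_1(\id_{\{X>x_{s-1}\}})\qquad\text{and}\qquad I_i(X)=\hI_i\Bigl(x_0+\sum_{s}c_s\id_{E_s}\Bigr)\text{ for all }i.
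\]
The first equality gives $E_s\subset\{Y>x_{s-1}\}$, and then the second gives $I_i(X)\le I_i(Y)$. For general $X$ and $Y$, apply this to $\lceil kX\rceil/k$ and $\lceil kY\rceil/k$ and let $k\to\infty$.

``(iv)$\Rightarrow$(ii)'': Let $\nu$ be the capacity in (iv), let $(X_i)$ be an efficient allocation of $W$, and let $Q$ be a supergradient of the Choquet integral at $W$. By positive homogeneity, $\int Z\d Q\ge\int Z\d\nu$ for all $Z\in\X$, with equality for $Z=W$. Hence $Q$ is a probability equivalent to $\P$, $Q\ge\nu$, and $Q(W>x)=\nu(W>x)$ for almost every $x$. By regularity, $Q$ and $\nu$ agree on all the events $\{W>x\}$ and $\{W\ge x\}$.

We use the comonotonic improvement theorem (\citealp{LR08}; \citealp[Theorem 3.1]{CDG12}) on the atomless space $(\Omega,\mathcal F,Q)$. It provides increasing functions $Y_1,\dots,Y_n$ of $W$, with sum $W$, such that $\E_Q[\psi(Y_i)]\ge\E_Q[\psi(X_i)]$ for all concave $\psi$. In particular $Y_i\in\X_+$. For increasing concave $\varphi$, we get
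\[
\int\varphi(u_i(Y_i))\d\nu=\E_Q[\varphi(u_i(Y_i))]\ge\E_Q[\varphi(u_i(X_i))]\ge\int\varphi(u_i(X_i))\d\nu .
\]
Thus $(Y_i)$ dominates $(X_i)$. If $Y_j\ne X_j$ for some $j$, then the average of the two allocations dominates $(X_i)$ and is strictly better for agent $j$, since $u_j$ is strictly concave and $I_j$ is strictly monotone. Hence $(X_i)=(Y_i)$, which is comonotonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rep}]
If $U$ is uniformly distributed under $\P$, then $s\mapsto v(U<s)$ is a homeomorphism of $[0,1]$. Applying it to $U$ gives a random variable $\tau$ with $v(\tau<t)=t$ for $t\in[0,1]$. For $X\in\X$ and $t\in[0,1)$, let $q_X(t)=\inf\{x:v(X>x)\le t\}$. Then $v(q_X(\tau)>x)=v(X>x)$ for all $x$, and $\int X\d(h\circ v)=\int_0^1q_X\d h$ for every continuous increasing $h$ with $h(0)=0$.

Suppose that $I$ satisfies (a). For bounded decreasing $q:[0,1)\to\R$, put $J(q)=I(q(\tau))$. Then
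\begin{equation}\label{eq:J}
I(X)=J(q_X),\qquad X\in\X .
\end{equation}
In particular, $I(\id_E)=J(\id_{[0,v(E))})$ is a continuous and strictly increasing function of $v(E)$.

Call $q$ \emph{rich} if it is bounded, decreasing and right-continuous, and has a jump at every rational in $(0,1)$. For such $q$, take a supergradient $P$ of $I$ at $q(\tau)$ and let $h_q(t)=P(\tau<t)$. The function $h_q$ is continuous and strictly increasing, and
\begin{equation}\label{eq:h}
J(q')\le J(q)+\int_0^1(q'-q)\d h_q\qquad\text{for all bounded decreasing }q'.
\end{equation}
By Lemma \ref{lem:super}, $h_q\circ v$ is supermodular. Since some $I$ satisfies (a), Lemma \ref{lem:least} applies. It yields a homeomorphism $\phi$, depending only on $v$, such that $\nu=\phi\circ v$ is convex and $h_q\circ\phi^{-1}\in\mathcal G$ for every such $I$ and $q$. Clearly $\nu$ is regular.

``(a)$\Rightarrow$(c)'': Let $c(g)=\sup_{X\in\X}\{I(X)-\int X\d(g\circ\nu)\}$, so that $I$ is at most the infimum in (c). For rich $q$ and $g=h_q\circ\phi^{-1}$, \eqref{eq:J} and \eqref{eq:h} give $c(g)\le J(q)-\int_0^1q\d h_q$. Hence
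\[
\int X\d(g\circ\nu)+c(g)\le J(q)+\int_0^1(q_X-q)\d h_q .
\]
Let $q\to q_X$ uniformly through rich functions. Since $h_q(1)$ stays bounded by Lemma \ref{lem:basic}, the right-hand side tends to $I(X)$.

``(c)$\Rightarrow$(b)'': Define $q^\nu_X$ as $q_X$, with $\nu$ in place of $v$. Then $\int\varphi(X)\d\nu=\int_0^1\varphi(q^\nu_X(t))\d t$ for continuous increasing $\varphi$. If $\int\varphi(X)\d\nu\le\int\varphi(Y)\d\nu$ for all increasing concave $\varphi$, then the quantile form of second-order dominance \citep[Theorem 2.57]{FS16} gives $\int_s^1q^\nu_X(t)\d t\le\int_s^1q^\nu_Y(t)\d t$ for all $s\in[0,1)$. Every $g\in\mathcal G$ has the form $g(t)=\int(t-s)_+\,\mu(\mathrm ds)$ for a measure $\mu$ on $[0,1)$. Integrating against $\mu$ gives $\int X\d(g\circ\nu)\le\int Y\d(g\circ\nu)$, and so $I(X)\le I(Y)$.

The implication (b)$\Rightarrow$(a) is immediate from the definitions.
\end{proof}

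\begin{proof}[Proof of Proposition \ref{prop:models}]
In each case, sufficiency follows from the implication (iii)$\Rightarrow$(i) of Theorem \ref{th:main}. For necessity, let $v$ be a capacity as in Theorem \ref{th:main} (iii). As noted after \eqref{eq:J}, $I_i(\id_E)$ is a continuous and strictly increasing function of $v(E)$. This proves (i).

(ii) Let $x$ be the constant. The derivative at $x$ is a supergradient, so $P\sim\P$. If $v(E)\le v(F)$, then $I_1(x+\ve\id_E)\le I_1(x+\ve\id_F)$ for all $\ve>0$, and so $P(E)\le P(F)$. If $v(E)<v(F)$, take $F'\subset F$ with $v(F')=v(E)$. Then $P(E)=P(F')<P(F)$. Thus $P$ and $v$ rank events in the same way, and every $I_i$ is law invariant under $P$.

(iii) By Lyapunov's convexity theorem, every event has a \emph{half}, that is, a subevent with half of its probability under each $P_j$. Repeated halving gives a random variable $\tau$ that is uniform under each $P_j$. Let $\psi(x)=I_1(x)$ for $x\in\R$. We may replace $v$ by $E\mapsto\psi^{-1}(I_1(\id_E))$, which ranks events in the same way. Then $v(\tau<t)=t$, because $\id_{\{\tau<t\}}$ and $t$ have the same $k$ expectations. Therefore
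\[
I_1(X)=I_1(q_X(\tau))=\psi\Bigl(\int_0^1q_X(t)\d t\Bigr)=\psi\Bigl(\int X\d v\Bigr),
\]
and $\int X\d v$ depends only on the $k$ expectations of $X$.

For disjoint $A$ and $B$, let $E$ be a half of $A$, and let $F$ be the union of $B$, $E$ and a half of $(A\cup B)^c$. The variables $\id_E$, $\id_F$ and $\id_E+\id_F$ have the same expectations as $\id_A/2$, $(1+\id_B)/2$ and $(1+\id_{A\cup B})/2$, respectively. Since $E\subset F$, we have $\int(\id_E+\id_F)\d v=v(E)+v(F)$, which gives $v(A\cup B)=v(A)+v(B)$. Being additive and regular, $v$ is a probability equivalent to $\P$, and we take $P=v$.
\end{proof}

\subsection{Technical lemmas}

We begin with the basic consequences of regularity. Given a belief functional $I$, let $\oo_M(\delta)$ be the supremum of $I(X+\id_E)-I(X)$ over $\|X\|\le M$ and $\P(E)\le\delta$. Let $\uo_M(\delta)$ be its infimum over $\|X\|\le M$ and $\P(E)\ge\delta$. Regularity means that $\oo_M(\delta)\to0$ as $\delta\to0$, and that $\uo_M(\delta)>0$ for $\delta\in(0,1]$.

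\begin{lemma}\label{lem:basic}
A belief functional $I$ has a supergradient at every $X$. If $\|X\|\le M$, then each supergradient $P$ at $X$ satisfies $\uo_M(\P(E))\le P(E)\le\oo_{M+1}(\P(E))$ for all events $E$, so that $P\sim\P$. Moreover, $I(X)<I(Y)$ if $X\le Y$ and $X\neq Y$. For $\|X\|,\|Y\|\le M$ and $\ve>0$,
\begin{equation}\label{eq:cont}
|I(X)-I(Y)|\le\ve\,\oo_{M+1}(1)+2M\,\oo_{M+1}\bigl(\P(|X-Y|>\ve)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The functional $I$ is concave and bounded on balls, so it is norm continuous and has a finitely additive supergradient $P$ at $X$. The inequalities
$I(X+\id_E)-I(X)\le P(E)\le I(X)-I(X-\id_E)$
give the stated bounds, and the upper bound implies countable additivity. The other claims follow from the supergradient inequalities at $X$ and at $Y$.
\end{proof}

The next lemma constructs the functionals $\hI_i$. It does not use the mutuality principle.

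\begin{lemma}\label{lem:split}
Let $I_1,\dots,I_n$ be belief functionals and $\hat\Omega$ a split space. There are measurable maps $\theta_N:\Omega\to\hat\Omega$, sending each $S_l$ into $S_l[0,1)$, such that $\P(\theta_N\in G)\to\hP(G)$ for every segment $G$, and
\[
\hI_i(\xi)=\lim_{N\to\infty}I_i(\xi\circ\theta_N)
\]
exists for every step function $\xi$. Each $\hI_i$ is monotone, concave, regular with respect to $\hP$, and continuous under bounded convergence in $\hP$-probability. It agrees with $I_i$ on functions that are constant on every $S_l$. It is \emph{exchangeable}: its value does not change when two disjoint segments of equal length in the same $S_l$ are interchanged.
\end{lemma}

\begin{proof}
Add $I_0=\E$ to the list. For each $N$, refine $S_1,\dots,S_m$ to a finite partition whose members $a$ satisfy $\oo_N(\P(a))\le2^{-N}$ for all the functionals. Take independent uniform variables $U_a$ on an auxiliary space with expectation $\bE$, and set $\theta_N=(l,U_a)$ on $a\subset S_l$.

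Fix $i$ and a step function $\xi$ with $|\xi|\le M$. Let $Z=I_i(\xi\circ\theta_N)$, and let $Z_a$ be its value after $U_a$ is replaced by an independent copy. If $P$ is a supergradient at $\xi\circ\theta_N$, then $Z_a-Z\le2MP(a)$. The Efron--Stein inequality \citep[Theorem 3.1]{BLM13} and Lemma \ref{lem:basic} give, for $N\ge M+1$,
\[
\operatorname{Var}(Z)\le\sum_a\bE\bigl[(Z_a-Z)_+^2\bigr]\le4M^2\,\oo_{M+1}(1)\,2^{-N}.
\]
Pass to a subsequence along which $\bE[Z]$ converges for all $i$ and all $\xi$ with rational values and breakpoints. By Chebyshev's inequality and the Borel--Cantelli lemma, $Z$ converges almost surely to the same limits. Fix one realization for which this holds.

The expectation $\bE[Z]$ depends on $\xi$ only through the laws of the functions $\xi(l,\cdot)$. Hence the limits are exchangeable for rational data. For $i=0$ the limit is $\int\xi\d\hP$, so $\P(\theta_N\in G)\to\hP(G)$ for rational segments and then for all segments. By \eqref{eq:cont}, convergence extends to all step functions. The limit satisfies \eqref{eq:cont} and the bounds that define regularity, with $\oo_M(2\delta)$ and $\uo_M(\delta/2)$ as moduli. Exchangeability extends by continuity, and the remaining properties pass to the limit directly.
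\end{proof}

The mutuality principle enters the proofs only through the following lemma. The weight $\alpha$ plays the role of a common conditional belief in the sense of \cite{SW11}.

\begin{lemma}\label{lem:rate}
Assume the mutuality principle, and let $i\ne j$. Let $\Gamma=(G_1,\dots,G_d)$ be a chain, let $1\le s<d$, and let $\Gamma'$ be obtained by interchanging $G_s$ and $G_{s+1}$. There is $\alpha\in[0,1]$ with the following property. For $\xi$ equal to a constant $\xi_k$ on each $G_k$, let $T\xi$ be obtained by replacing both $\xi_s$ and $\xi_{s+1}$ with $\alpha\xi_s+(1-\alpha)\xi_{s+1}$. Then
\[
\hI_i(T\xi)\ge\hI_i(\xi)\ \text{ if $\xi$ decreases along }\Gamma,\qquad
\hI_j(T\xi)\ge\hI_j(\xi)\ \text{ if $\xi$ decreases along }\Gamma'.
\]
\end{lemma}

\begin{proof}
It suffices to prove the statement for $I_i$, $I_j$ and an ordered partition of $\Omega$ into non-null events. Indeed, we can then apply it to the events $\{\theta_N\in G_k\}$ for large $N$ and take a cluster point of the resulting weights. We identify random variables that are constant on each $G_k$ with vectors in $\R^d$.

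Let $f$ and $f'$ be strictly decreasing along $\Gamma$ and $\Gamma'$, respectively. Let $p_k$ and $p_k'$ be the masses of $G_k$ under supergradients of $I_i$ at $f$ and of $I_j$ at $f'$. We claim that
\begin{equation}\label{eq:ratio}
p_s/p_{s+1}\le p'_s/p'_{s+1}.
\end{equation}
Suppose not. Choose $\pi\in(0,\infty)^d$ with $p'_s/p'_{s+1}<\pi_s/\pi_{s+1}<p_s/p_{s+1}$ and with all other ratios $\pi_{k+1}/\pi_k$ very large. Then $\pi_k/p_k$ strictly increases along $\Gamma$, and $\pi_k/p_k'$ strictly increases along $\Gamma'$.

Take a continuous strictly decreasing $a:\R\to(0,\infty)$ with $a(f_k)=\pi_k/p_k$. Define $u\in\mathcal U$ by $u^{-1}(y)=\int_{y_0}^y\mathrm dt/a(t)$, where $y_0<\min_kf_k$, and put $x_k=u^{-1}(f_k)$. Then $u'(x_k)=\pi_k/p_k$. For $\lambda>0$, give agent $i$ the utility $u_i(t)=u(\lambda t)$. For all $z\in\R_+^d$,
\[
U_i(z)\le I_i(f)+\sum_kp_k\bigl(u(\lambda z_k)-f_k\bigr)\le U_i(x/\lambda)+\lambda\,\pi\cdot(z-x/\lambda).
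\]
Thus $X_i=x/\lambda$ maximizes $U_i(z)/\lambda-\pi\cdot z$. In the same way we obtain $x'$ and, for each $\lambda'>0$, a utility $u_j$ for which $X_j=x'/\lambda'$ maximizes $U_j(z)/\lambda'-\pi\cdot z$. Give every other agent $l$ the bounded utility $1-e^{-t}$, and let $X_l$ maximize $U_l(z)-\pi\cdot z$ over $\R_+^d$.

Since $x_s>x_{s+1}$ and $x'_s<x'_{s+1}$, we can choose $\lambda$ and $\lambda'$ so that $W=\sum_lX_l$ takes the same value on $G_s$ and $G_{s+1}$. The allocation $(X_l)$ maximizes a positively weighted sum of utilities among the allocations of $W$ that are constant on each $G_k$. By Proposition \ref{prop:exist}, it is dominated by an efficient allocation. The latter is $\sigma(W)$-measurable and hence constant on each $G_k$, so the two allocations give the same utilities. Thus $(X_l)$ is itself efficient. But $X_i$ is not a function of $W$, a contradiction. This proves \eqref{eq:ratio}.

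We can now choose $\alpha$ with $p_s/(p_s+p_{s+1})\le\alpha\le p'_s/(p'_s+p'_{s+1})$ for all such $p$ and $p'$. Let $f$ be strictly decreasing along $\Gamma$. So is $f^t=f+t(Tf-f)$ for $t\in[0,1)$, and a supergradient at $f^t$ gives
\[
I_i(f^t)-I_i(f)\ge t\,(f_s-f_{s+1})\bigl(\alpha p_{s+1}-(1-\alpha)p_s\bigr)\ge0 .
\]
Let $t\to1$, and extend to weakly decreasing $f$ by continuity. The argument for $I_j$ is symmetric.
\end{proof}

The weights in Lemma \ref{lem:rate} are unknown and may vary wildly. The next two lemmas allow us to control long sequences of such averagings. Let $A$ immediately precede $B$ in a plain chain $\Gamma$, and let $\ve\in(0,1/2)$ be rational. Put $A^*=A[\ve,1-\ve)$ and $B^*=B[\ve,1-\ve)$. Let $\Gamma_\ve$ be the chain in which the pair $A,B$ is replaced by
\[
A[0,\ve),\quad B[0,\ve),\quad A^*,\quad B^*,\quad A[1-\ve,1),\quad B[1-\ve,1),
\]
and let $K$ be the union of the segments that precede $A^*$ in $\Gamma_\ve$. Denote by $\mathcal K$ the set of $[0,1]$-valued step functions that equal $1$ on $K$, vanish outside $K\cup A^*\cup B^*$, and decrease on $A^*$ and on $B^*$.

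\begin{lemma}\label{lem:slope}
There are constants $0<\underline c\le\overline c$ such that, for all $i$ and all $\xi,\eta\in\mathcal K$,
\[
\hI_i(\eta)-\hI_i(\xi)\le\overline c\int(\eta-\xi)_+\d\hP-\underline c\int(\eta-\xi)_-\d\hP .
\]
In particular, if $\xi\le\eta$, then $\hI_i(\eta)-\hI_i(\xi)$ lies between $\underline c\int(\eta-\xi)\d\hP$ and $\overline c\int(\eta-\xi)\d\hP$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $\xi$ and $\eta$ are constant on the cells obtained by cutting each $S_l$ into $N$ equal segments, with $N\ve$ an integer. On such functions, $\hI_i$ is a concave increasing function of finitely many variables, symmetric within each $S_l$. Let $p\ge0$ be a supergradient vector at $\xi$. If $a$ and $b$ are cells of the same $S_l$, interchanging them gives $0\le(\xi_a-\xi_b)(p_b-p_a)$. Permuting the entries of $p$ among cells of one $S_l$ on which $\xi$ is equal gives another supergradient. As $\xi$ decreases on all of $A$ and on all of $B$, we may thus assume that $p$ increases on $A$ and on $B$.

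For a cell $a\subset A^*$, comparison with the cells of $A[0,\ve)$ and of $A[1-\ve,1)$ gives
\[
\hI_i(\xi+\id_{A[0,\ve)})-\hI_i(\xi)\le N\ve\,p_a\le\hI_i(\xi)-\hI_i(\xi-1).
\]
By regularity, both bounds are between positive constants that do not depend on $\xi$ or $N$. The same holds on $B^*$. The supergradient inequality now gives the claim.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $L,\beta>0$. For each $N$, let $(Y^N_t)_{t\in[0,2]}$ be a process with $L$-Lipschitz paths, adapted to a filtration $(\mathcal F^N_t)$. Suppose that
\[
\bE\bigl[(Y^N_t-Y^N_s)_-\mid\mathcal F_s^N\bigr]\le\beta\,\bE\bigl[(Y^N_t-Y^N_s)_+\mid\mathcal F_s^N\bigr]
\]
whenever $s\le t$ are multiples of $1/N$. Then $(Y^N_2-Y^N_0)_-\to0$ in probability.
\end{lemma}

\begin{proof}
The laws of $Y^N-Y_0^N$ are tight on $C[0,2]$. Let $Y$ be a subsequential limit in law. Multiply the assumed inequality by the negative part of an earlier increment, take expectations, and pass to the limit. For $h>0$ and $h\le s\le2-h$, this gives
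\[
\bE\bigl[(Y_s-Y_{s-h})_-(Y_{s+h}-Y_s)_-\bigr]\le\beta\,\bE\bigl[(Y_s-Y_{s-h})_-(Y_{s+h}-Y_s)_+\bigr].
\]
Divide by $h^2$, integrate over $s$, and let $h\to0$. Lipschitz paths are differentiable almost everywhere, so bounded convergence yields
$\bE\int_0^2(Y_s')_-^2\d s\le\beta\,\bE\int_0^2(Y'_s)_-(Y'_s)_+\d s=0$.
Hence $Y$ is almost surely increasing, which proves the claim.
\end{proof}

The following lemma is the key step in the proof of Theorem \ref{th:main}.

\begin{lemma}\label{lem:transport}
Assume the mutuality principle. Let $A$ immediately precede $B$ in a plain chain $\Gamma$, and let $\Gamma'$ be obtained by interchanging them. For an initial part $E$ of $\Gamma$, let $E'$ be the initial part of $\Gamma'$ with $\hI_1(\id_{E'})=\hI_1(\id_E)$. Then, for all $i$, all initial parts $E_1,\dots,E_p$ of $\Gamma$, and all $c_0\in\R$ and $c_1,\dots,c_p\ge0$,
\[
\hI_i\Bigl(c_0+\sum_sc_s\id_{E_s}\Bigr)=\hI_i\Bigl(c_0+\sum_sc_s\id_{E'_s}\Bigr).
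\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a square.} Let $\Gamma'_\ve$ be $\Gamma_\ve$ with $A^*$ and $B^*$ interchanged. Initial parts of $\Gamma$ and $\Gamma_\ve$ with equal measure differ by a set of measure $O(\ve)$, and the same is true for $\Gamma'$ and $\Gamma'_\ve$. By continuity and strict monotonicity along chains, it suffices to prove the lemma for $\Gamma_\ve$ and $\Gamma'_\ve$ and then let $\ve\to0$.

Identify $z=(x,y)\in[0,1]^2$ with the union of $K$, the first fraction $x$ of $A^*$, and the first fraction $y$ of $B^*$. Put $V_i(z)=\hI_i(\id_z)$. The initial parts of the two chains coincide, except along the polygonal paths
\[
\gamma:(0,0)\to(1,0)\to(1,1)\qquad\text{and}\qquad\gamma':(0,0)\to(0,1)\to(1,1).
\]
Parametrize both paths by $r=x+y\in[0,2]$. Let $\kappa_i$ be the increasing homeomorphism of $[0,2]$ with $V_i(\gamma'(\kappa_i(r)))=V_i(\gamma(r))$.

\emph{Step 2: two random walks.} Fix $i$ and some $j\ne i$. Cut $A^*$ into equal segments $a_1,\dots,a_N$, and $B^*$ into equal segments $b_1,\dots,b_N$. Cut the other segments at the endpoints of the sets $E_s$. Write $[k,l]$ for the lattice point $(k/N,l/N)$.

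We pass from the order $a_1,\dots,a_N,b_1,\dots,b_N$ to the order $b_1,\dots,b_N,a_1,\dots,a_N$ by interchanging every pair $(a_k,b_l)$ once, in increasing order of $l-k$. Each pair is adjacent when its turn comes. The interchanges with the same value of $l-k$ form a \emph{round}. For each interchange, Lemma \ref{lem:rate} provides a weight $\alpha_{kl}$ and an averaging operator $T_{kl}$. We have
\begin{align*}
T_{kl}\id_{[k,l-1]}&=\alpha_{kl}\id_{[k,l]}+(1-\alpha_{kl})\id_{[k-1,l-1]},\\
T_{kl}\id_{[k-1,l]}&=\alpha_{kl}\id_{[k-1,l-1]}+(1-\alpha_{kl})\id_{[k,l]}.
\end{align*}
The operator fixes the indicators of all other initial parts, made of whole segments, of the orders just before and just after the interchange. It maps a function that decreases along either order to one that decreases along both. Hence applying the operators in the forward order never lowers $\hI_i$, and applying them in the reverse order never lowers $\hI_j$. Let $M$ be the composition of all operators in the forward order.

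The first display defines a \emph{forward walk}. It moves from $[k,l-1]$ to $[k,l]$ with probability $\alpha_{kl}$, otherwise to $[k-1,l-1]$, and it stops on reaching $\gamma'$. The second defines a \emph{backward walk}. It moves from $[k-1,l]$ to $[k-1,l-1]$ with probability $\alpha_{kl}$, otherwise to $[k,l]$, and it stops on reaching $\gamma$. Each walk makes one step per round once it has started, and stops within $2N$ steps.

For multiples $r,r'$ of $1/N$, let $\gamma'(R(r))$ be the endpoint of the forward walk from $\gamma(r)$, and let $\gamma(R^*(r'))$ be the endpoint of the backward walk from $\gamma'(r')$. We write $\bP$ and $\bE$ for the probability and expectation governing the walks. By linearity,
\begin{equation}\label{eq:M}
M\id_{\gamma(r)}=\bE\bigl[\id_{\gamma'(R(r))}\bigr].
\end{equation}

\emph{Step 3: lower bounds for the endpoints.} Let $(Z_s)$ be a forward walk. Fix integers $s\le t$, and condition on $Z_s=z$, where $z$ is not on $\gamma'$. The next $t-s$ rounds map $\id_z$ to $\eta=\bE[\id_{Z_t}]$, and so $\hI_i(\eta)\ge V_i(z)$. All possible values of $Z_t$ are initial parts of the chain reached after these rounds. Let $z^*$ be the initial part of that chain with $V_i(z^*)=V_i(z)$. Since $Z_t$ and $z^*$ are nested, Lemma \ref{lem:slope} gives
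\[
0\le\hI_i(\eta)-\hI_i(\id_{z^*})\le\overline c\,\bE\bigl[\hP(Z_t\setminus z^*)\bigr]-\underline c\,\bE\bigl[\hP(z^*\setminus Z_t)\bigr].
\]
Put $\Delta=V_i(Z_t)-V_i(z)$. The same lemma gives $\underline c\,\hP(Z_t\setminus z^*)\le\Delta_+$ and $\Delta_-\le\overline c\,\hP(z^*\setminus Z_t)$. Therefore $\bE[\Delta_-]\le(\overline c/\underline c)^2\,\bE[\Delta_+]$. This also holds if $z$ is on $\gamma'$, for then $\Delta=0$.

One step changes $V_i$ by at most $\overline c/N$. Thus Lemma \ref{lem:lip} applies to the linear interpolation of $Y^N_{s/N}=V_i(Z_s)$. The same reasoning applies to the backward walk and $V_j$. For lattice values $r_N\to r$ and $r'_N\to r'$, and every $\delta>0$, we conclude that
\begin{equation}\label{eq:lower}
\bP\bigl(R(r_N)<\kappa_i(r)-\delta\bigr)\to0\qquad\text{and}\qquad\bP\bigl(R^*(r'_N)<\kappa_j^{-1}(r')-\delta\bigr)\to0 .
\end{equation}

\emph{Step 4: duality.} We claim that, for lattice values $r\in[0,2]$ and $r'\in(0,2)$,
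\begin{equation}\label{eq:dual}
\bP(R(r)>r')\le\bP(R^*(r')\le r).
\end{equation}
Apply the operators in the forward order to $\xi=\id_{\gamma(r)}$. Let $H[k-1,l]$ be the common value on $a_k$ and $b_l$ just after $T_{kl}$. For $1\le k,l\le N$, set also $H[k-1,0]=\xi(a_k)$ and $H[N,l]=\xi(b_l)$. Just before $T_{kl}$, the values on $a_k$ and $b_l$ are $H[k-1,l-1]$ and $H[k,l]$. Hence
\[
H[k-1,l]=\alpha_{kl}H[k-1,l-1]+(1-\alpha_{kl})H[k,l],
\]
which says that $H$ is harmonic for the backward walk. At every point $\gamma(\varrho)$ where this walk can stop, $H(\gamma(\varrho))\le\id_{\{\varrho\le r\}}$. Thus $H(\gamma'(r'))\le\bP(R^*(r')\le r)$.

By \eqref{eq:M}, $\bP(R(r)>r')$ is the value of $M\xi$ on the segment that follows $\gamma'(r')$ in the final order. If $\gamma'(r')=[k-1,N]$, this segment is $a_k$, and the value is $H[k-1,N]$. If $\gamma'(r')=[0,l]$ with $l<N$, this segment is $b_{l+1}$, and the value is at most the value on $b_l$, which is $H[0,l]$. In both cases \eqref{eq:dual} follows.

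\emph{Step 5: conclusion.} Let $\kappa_j(r)<r'<2$. Then $\kappa_j^{-1}(r')>r$, so \eqref{eq:lower} and \eqref{eq:dual} give $\bP(R(r_N)>r'_N)\to0$. Together with the first part of \eqref{eq:lower}, this forces $\kappa_i(r)\le\kappa_j(r)$. As $i\neq j$ are arbitrary, all $\kappa_i$ equal $\kappa_1$, and $R(r_N)\to\kappa_1(r)$ in probability.

Let $\xi$ and $\xi'$ be the two functions in the statement. Obtain $\xi_N$ from $\xi$ by rounding those $E_s$ that lie on $\gamma$ to lattice points. By \eqref{eq:M}, $M\xi_N\to\xi'$ boundedly in $\hP$-probability. Since $\hI_i(M\xi_N)\ge\hI_i(\xi_N)$, we get $\hI_i(\xi')\ge\hI_i(\xi)$. Interchanging the roles of $A^*$ and $B^*$ gives the opposite inequality.
\end{proof}

The last two lemmas were used in the proof of Theorem \ref{th:rep}, whose notation we keep. Neither uses the mutuality principle.

\begin{lemma}\label{lem:super}
If $I$ satisfies cumulative dominance with respect to $v$ and $q$ is rich, then $w=h_q\circ v$ is supermodular.
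\end{lemma}

\begin{proof}
Let $A,B,C$ be disjoint events with $A$ and $B$ non-null, and let $D=(A\cup B\cup C)^c$. We must show that
\begin{equation}\label{eq:sm}
w(C\cup A)-w(C)\le w(C\cup B\cup A)-w(C\cup B).
\end{equation}
Consider the split space of $C,A,B,D$, omitting null members. Recall that $v(E)$ is a continuous and strictly increasing function of $I(\id_E)$. Hence $\hat v(G)=\lim_Nv(\theta_N\in G)$ exists for finite unions $G$ of segments, and it is the same function of $\hI(\id_G)$. Define $q_\xi$ from $\hat v$ as $q_X$ was defined from $v$. For a step function $\xi$, the functions $q_{\xi\circ\theta_N}$ converge boundedly to $q_\xi$ outside a finite set. Thus \eqref{eq:J} gives $\hI(\xi)=J(q_\xi)$.

Put $V(x,y)=\hat v(C\cup A[0,x)\cup B[0,y))$. For $0\le x<x+\delta\le x'<x'+\delta\le1$, let
\[
t_1=V(x,0),\qquad t_2=V(x+\delta,0),\qquad t_3=V(x',1),\qquad t_4=V(x'+\delta,1).
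\]
For a bounded, decreasing and right-continuous $\tilde q$ and $\ve>0$, let
\[
q^-=\tilde q+\ve\id_{[0,t_2)}+\ve\id_{[0,t_3)},\qquad q^+=\tilde q+\ve\id_{[0,t_1)}+\ve\id_{[0,t_4)} .
\]
We claim that $J(q^+)\ge J(q^-)$. By uniform approximation, we may assume that $\tilde q$ has finitely many steps. Let $\xi^\pm$ be the step functions that decrease along the chain $(C,A[0,x'),B,A[x',1),D)$ and have $q_{\xi^\pm}=q^\pm$. Then
\[
\xi^+=\xi^--\ve\id_{A[x,x+\delta)}+\ve\id_{A[x',x'+\delta)},
\]
and the values of $\xi^-$ on the first of these segments exceed its values on the second by at least $\ve$. Cut the two segments into matching pieces of equal length on which $\xi^-$ is constant, and transfer $\ve$ for one pair of pieces at a time. Each transfer replaces the current function by a convex combination of itself and the function with the two pieces interchanged. By exchangeability and concavity, this does not lower $\hI$, which proves the claim.

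If $t_2$ and $t_3$ are rational, then the rich function $q$ equals $q^-$ for suitable $\tilde q$ and $\ve$. The claim and \eqref{eq:h} then give
\[
h_q(t_2)-h_q(t_1)\le h_q(t_4)-h_q(t_3).
\]
The triples $(x,\delta,x')$ with rational $t_2$ and $t_3$ are dense, so this inequality holds for all triples. Take $\delta=1/N$, $x=(k-1)/N$ and $x'=k/N$, and sum over $k=1,\dots,N-1$. We get
\[
h_q(V(1-1/N,0))-h_q(V(0,0))\le h_q(V(1,1))-h_q(V(1/N,1)).
\]
Letting $N\to\infty$ proves \eqref{eq:sm}.
\end{proof}

Finally, we adapt the argument of \cite{D76} from concave functions to supermodular set functions.

\begin{lemma}\label{lem:least}
Let $v$ be a regular capacity. Let $\mathcal H$ be the set of continuous increasing $h:[0,1]\to[0,1]$ for which $h\circ v$ is a convex capacity. Suppose that $\mathcal H$ has a strictly increasing member $h_0$. Then $\phi=\sup\mathcal H$ is a strictly increasing member of $\mathcal H$, and $h\circ\phi^{-1}$ is convex for every strictly increasing $h\in\mathcal H$.
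\end{lemma}

\begin{proof}
Call $(a,b,c)$ \emph{balanced} if $a=v(E\cap F)$, $b=v(E)=v(F)$ and $c=v(E\cup F)$ for some events $E,F$. Let $h$ be continuous and $\eta>0$. We first show that $w=h\circ v$ is supermodular if and only if
\begin{equation}\label{eq:mid}
2h(b)\le h(a)+h(c)\qquad\text{for all balanced }(a,b,c)\text{ with }c-a\le\eta .
\end{equation}
Necessity is clear. For sufficiency, we must show that
\[
\Delta(C;A,B)=w(C\cup A\cup B)-w(C\cup A)-w(C\cup B)+w(C)\ge0
\]
for disjoint $A,B,C$. This expression is symmetric in $A$ and $B$, and for $B'\subset B$,
\[
\Delta(C;A,B)=\Delta(C;A,B')+\Delta(C\cup B';A,B\setminus B').
\]
By cutting $A$ and $B$ into small pieces, we may thus assume that $v(C\cup A\cup B)-v(C)\le\eta$. Suppose, by symmetry, that $v(C\cup A)\le v(C\cup B)$, and choose $B'\subset B$ with $v(C\cup B')=v(C\cup A)$. By \eqref{eq:mid}, $\Delta(C;A,B)\ge\Delta(C\cup B';A,B\setminus B')$. Repeating this step gives triples with $\Delta(C;A,B)\ge\Delta(C_k;A_k,B_k)$ and
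\[
v(C_{k+1})=\min\{v(C_k\cup A_k),v(C_k\cup B_k)\}.
\]
The increasing sequence $v(C_k)$ converges, so regularity gives $\min\{\P(A_k),\P(B_k)\}\to0$. Hence $\Delta(C_k;A_k,B_k)\to0$, as required.

Condition \eqref{eq:mid} with $\eta=1$ is preserved by suprema. In particular, $\max\{h,h_0\}\in\mathcal H$ for $h\in\mathcal H$, and so $\phi=\sup\{h\in\mathcal H:h\ge h_0\}$. For such $h$ and for $E\subset F$, supermodularity gives
\[
h_0(v(F\setminus E))\le h(v(F))-h(v(E))\le1-h_0\bigl(v((F\setminus E)^c)\bigr).
\]
Take $E=\{\tau<s\}$ and $F=\{\tau<t\}$. By regularity, these bounds, which do not depend on $h$, show that $\phi$ is strictly increasing and continuous. Since $\phi$ satisfies \eqref{eq:mid}, it belongs to $\mathcal H$.

Let $h\in\mathcal H$ be strictly increasing, and let $0\le s<t\le1$. Let $\ell$ be the increasing affine function such that $\ell\circ h=\phi$ at $s$ and $t$. For $\ve>0$, put $\phi_\ve=\max\{\phi,\ell\circ h-\ve\}$ on $[s,t]$ and $\phi_\ve=\phi$ elsewhere. This function is continuous and increasing, and it differs from $\phi$ only at points of $(s,t)$ whose distance from $\{s,t\}$ is at least some $\eta>0$.

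Consider a balanced triple with $c-a\le\eta$. If $\phi_\ve(b)=\phi(b)$, then \eqref{eq:mid} for $\phi_\ve$ follows from \eqref{eq:mid} for $\phi$. Otherwise $[a,c]\subset[s,t]$, and it follows from \eqref{eq:mid} for $h$. Thus $\phi_\ve\in\mathcal H$, and so $\phi_\ve\le\phi$. Letting $\ve\to0$ gives $\ell\circ h\le\phi$ on $[s,t]$. Hence $h\circ\phi^{-1}$ lies below each of its chords, and it is convex.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have characterized the regular concave preferences on an atomless state space for which efficient allocations depend only on the aggregate endowment. The common prior of \cite{LM94} and the common capacity of \cite{CDT00} are two cases of a single condition, and this condition is necessary. The mutuality principle allows agents to perceive ambiguity and to differ in their aversion to it, but it requires them to rank events in the same way.

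Our results leave three cases untreated. Regularity excludes functionals that ignore some events, such as the negative of an Expected Shortfall, and for these one would ask about the existence of comonotonic optima instead. Concavity is used throughout, and we do not know whether quasi-concavity suffices. Finally, on a state space with atoms our conditions are no longer necessary, and a description of the larger class of admissible preferences there remains open.

\begin{thebibliography}{99}

\bibitem[Aumann and Shapley(1974)]{AS74}
Aumann, R. J. and Shapley, L. S. (1974). \emph{Values of Non-Atomic Games}. Princeton University Press.

\bibitem[Billot et al.(2000)]{BCGT00}
Billot, A., Chateauneuf, A., Gilboa, I. and Tallon, J.-M. (2000). Sharing beliefs: Between agreeing and disagreeing. \emph{Econometrica}, \textbf{68}(3), 685--694.

\bibitem[Blier-Wong and Lauzier(2026)]{BL26}
Blier-Wong, C. and Lauzier, J.-G. (2026). Comonotonic improvement under feasibility constraints. \emph{arXiv}: 2604.24546.

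\bibitem[Borch(1962)]{B62}
Borch, K. (1962). Equilibrium in a reinsurance market. \emph{Econometrica}, \textbf{30}(3), 424--444.

\bibitem[Boucheron et al.(2013)]{BLM13}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press.

\bibitem[Carlier et al.(2012)]{CDG12}
Carlier, G., Dana, R.-A. and Galichon, A. (2012). Pareto efficiency for the concave order and multivariate comonotonicity. \emph{Journal of Economic Theory}, \textbf{147}(1), 207--229.

\bibitem[Chateauneuf et al.(2000)]{CDT00}
Chateauneuf, A., Dana, R.-A. and Tallon, J.-M. (2000). Optimal risk-sharing rules and equilibria with Choquet-expected-utility. \emph{Journal of Mathematical Economics}, \textbf{34}(2), 191--214.

\bibitem[Cherny and Grigoriev(2007)]{CG07}
Cherny, A. S. and Grigoriev, P. G. (2007). Dilatation monotone risk measures are law invariant. \emph{Finance and Stochastics}, \textbf{11}(2), 291--298.

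\bibitem[Dana(2005)]{D05}
Dana, R.-A. (2005). A representation result for concave Schur concave functions. \emph{Mathematical Finance}, \textbf{15}(4), 613--634.

\bibitem[Debreu(1976)]{D76}
Debreu, G. (1976). Least concave utility functions. \emph{Journal of Mathematical Economics}, \textbf{3}(2), 121--129.

\bibitem[F\"ollmer and Schied(2016)]{FS16}
F\"ollmer, H. and Schied, A. (2016). \emph{Stochastic Finance: An Introduction in Discrete Time}. Fourth edition. De Gruyter.

\bibitem[Ghossoub and Zhu(2024)]{GZ24}
Ghossoub, M. and Zhu, M. B. (2024). Efficiency in pure-exchange economies with risk-averse monetary utilities. \emph{arXiv}: 2406.02712.

\bibitem[Gilboa and Schmeidler(1989)]{GS89}
Gilboa, I. and Schmeidler, D. (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics}, \textbf{18}(2), 141--153.

\bibitem[Grigorova(2014a)]{G14a}
Grigorova, M. (2014a). Stochastic orderings with respect to a capacity and an application to a financial optimization problem. \emph{Statistics \& Risk Modeling}, \textbf{31}(2), 183--213.

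\bibitem[Grigorova(2014b)]{G14b}
Grigorova, M. (2014b). Stochastic dominance with respect to a capacity and risk measures. \emph{Statistics \& Risk Modeling}, \textbf{31}(3--4), 259--295.

\bibitem[Hara et al.(2026)]{HMRT26}
Hara, C., Mukerji, S., Riedel, F. and Tallon, J.-M. (2026). Sharing model uncertainty. \emph{American Economic Journal: Microeconomics}, \textbf{18}(2), 313--347.

\bibitem[Jouini et al.(2008)]{JST08}
Jouini, E., Schachermayer, W. and Touzi, N. (2008). Optimal risk sharing for law invariant monetary utility functions. \emph{Mathematical Finance}, \textbf{18}(2), 269--292.

\bibitem[Klibanoff et al.(2005)]{KMM05}
Klibanoff, P., Marinacci, M. and Mukerji, S. (2005). A smooth model of decision making under ambiguity. \emph{Econometrica}, \textbf{73}(6), 1849--1892.

\bibitem[Kusuoka(2001)]{K01}
Kusuoka, S. (2001). On law invariant coherent risk measures. \emph{Advances in Mathematical Economics}, \textbf{3}, 83--95.

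\bibitem[Landsberger and Meilijson(1994)]{LM94}
Landsberger, M. and Meilijson, I. (1994). Co-monotone allocations, Bickel--Lehmann dispersion and the Arrow--Pratt measure of risk aversion. \emph{Annals of Operations Research}, \textbf{52}(2), 97--106.

\bibitem[Liebrich(2024)]{L24}
Liebrich, F.-B. (2024). Risk sharing under heterogeneous beliefs without convexity. \emph{Finance and Stochastics}, \textbf{28}(4), 999--1033.

\bibitem[Liu et al.(2026)]{LMW26}
Liu, P., Mao, T. and Wang, R. (2026). Quantiles under ambiguity and risk sharing. \emph{arXiv}: 2412.19546.

\bibitem[Ludkovski and R\"uschendorf(2008)]{LR08}
Ludkovski, M. and R\"uschendorf, L. (2008). On comonotonicity of Pareto optimal risk sharing. \emph{Statistics \& Probability Letters}, \textbf{78}(10), 1181--1188.

\bibitem[Maccheroni et al.(2006)]{MMR06}
Maccheroni, F., Marinacci, M. and Rustichini, A. (2006). Ambiguity aversion, robustness, and the variational representation of preferences. \emph{Econometrica}, \textbf{74}(6), 1447--1498.

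\bibitem[Rigotti et al.(2008)]{RSS08}
Rigotti, L., Shannon, C. and Strzalecki, T. (2008). Subjective beliefs and ex ante trade. \emph{Econometrica}, \textbf{76}(5), 1167--1190.

\bibitem[Sarin and Wakker(1992)]{SW92}
Sarin, R. and Wakker, P. (1992). A simple axiomatization of nonadditive expected utility. \emph{Econometrica}, \textbf{60}(6), 1255--1272.

\bibitem[Schmeidler(1986)]{S86}
Schmeidler, D. (1986). Integral representation without additivity. \emph{Proceedings of the American Mathematical Society}, \textbf{97}(2), 255--261.

\bibitem[Siegmund(1976)]{S76}
Siegmund, D. (1976). The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Annals of Probability}, \textbf{4}(6), 914--924.

\bibitem[Strzalecki and Werner(2011)]{SW11}
Strzalecki, T. and Werner, J. (2011). Efficient allocations under ambiguity. \emph{Journal of Economic Theory}, \textbf{146}(3), 1173--1194.

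\bibitem[Wilson(1968)]{W68}
Wilson, R. (1968). The theory of syndicates. \emph{Econometrica}, \textbf{36}(1), 119--132.

\end{thebibliography}
\end{document}
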